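\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{alg}[theorem]{Algorithm}

\newcommand{\NP}{\textup{\textsc{NP}}\xspace}
\newcommand{\PSpace}{\textup{\textsc{PSpace}}\xspace}
\newcommand{\ExpTime}{\textup{\textsc{ExpTime}}\xspace}
\newcommand{\NExpTime}{\textup{\textsc{NExpTime}}\xspace}
\newcommand{\ExpSpace}{\textup{\textsc{ExpSpace}}\xspace}
\newcommand{\GSat}{\mathsf{GSat}}
\newcommand{\MSat}{\mu\mathsf{Sat}}
\newcommand{\hearts}{\heartsuit}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ubox}{[\forall]}
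\newcommand{\udia}{\langle\exists\rangle}
\newcommand{\col}{\mathsf{col}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\Ad}{\mathsf{Ad}}
\newcommand{\Pow}{\mathcal P}
\newcommand{\CN}{\mathcal N}

\title{Coalgebraic Reasoning with Global Assumptions,\\ Nominals, and Fixpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kupke, Pattinson, and Schr\"oder have shown that reasoning with global
assumptions in a coalgebraic modal or hybrid logic is in \ExpTime if the
strict one-step satisfiability problem of the logic is in \ExpTime. We obtain
the same bound, from the same hypothesis, for the coalgebraic hybrid
$\mu$-calculus with the universal modality, allowing also non-monotone
modalities and non-iterative frame conditions. Instances include the hybrid
$\mu$-calculi with Presburger constraints and with polynomial inequalities over
probabilities. For logics that can express `in all successors', we then replace
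the hypothesis by a necessary and sufficient one: the full calculus is in
\ExpTime (or \PSpace, or \NExpTime) exactly when reasoning with global
assumptions in the underlying modal logic is. Finally, we show by two
unconditional counterexamples that the one-step hypothesis is not necessary, and
that the equivalence can fail by a full exponential if `in all successors' is
not expressible.
\end{abstract}

\section{Introduction}\label{sec:intro}

Modal logics that count or weigh the successors of a state are used both in
knowledge representation and in verification. Applications typically call for
three further features: \emph{global assumptions}, which hold in all states;
\emph{nominals}, which name individual states; and \emph{fixpoints}, which
express recursion. These often occur together. For instance, a company is
controlled by the individual~$i$ if the majority of its shares is held by~$i$
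and by companies controlled by~$i$. This definition involves a nominal, a linear
inequality, and a least fixpoint, and one will want to reason about it against
a background ontology.

Coalgebraic logic treats such modalities uniformly. Kupke, Pattinson, and
Schr\"oder~\cite{KPS} prove that satisfiability under global assumptions is in
\ExpTime, even in the presence of nominals, whenever the \emph{strict one-step
satisfiability problem}, which concerns a single layer of modalities, is in
\ExpTime. Hausmann and Schr\"oder~\cite{HS} prove the corresponding result for
the coalgebraic $\mu$-calculus, which has monotone modalities only, and neither
nominals nor the universal modality. We ask how far the language can be extended
without losing the bound, and whether the hypothesis is the right one.

Our first result is that the same hypothesis yields an \ExpTime bound for the
\emph{coalgebraic hybrid $\mu$-calculus with the universal modality}
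(Theorem~\ref{thm:exptime}). Non-monotone modalities, such as congruences, may
be used freely as long as no recursion passes through their non-monotone
arguments, so the calculus contains the languages of both~\cite{KPS}
and~\cite{HS}. The result persists over copointed functors, i.e.\ under frame
conditions such as reflexivity (Theorem~\ref{thm:frames}). This generalization
is left open in~\cite{KPS} already for the fixpoint-free case.

Our second result makes no assumption on complexity. We say that a logic
\emph{has boxes} if, roughly, it can express that a formula holds in all
successors; this is the case in relational, graded, Presburger, and
probabilistic logics. For every such logic, satisfiability in the full calculus
reduces in nondeterministic polynomial time to satisfiability under global
assumptions in the modal fragment (Theorem~\ref{thm:transfer}). Thus, one of
these problems is in \ExpTime if and only if the other one is. In the absence of
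fixpoints, the reduction works for all logics.

One might hope that for every logic, the three problems (strict one-step
satisfiability, satisfiability under global assumptions, and satisfiability in
the full calculus) are either all in \ExpTime or all outside it. We disprove
both of the missing implications. There is a logic with boxes whose full
calculus is in \ExpTime although its strict one-step satisfiability problem is
not (Theorem~\ref{thm:notnec}). There is also a logic without boxes in which
global assumptions are in \ExpTime but a single least fixpoint requires doubly
exponential time (Theorem~\ref{thm:gap}).

\paragraph{Organization}
Section~\ref{sec:prelims} collects facts on parity conditions.
Sections~\ref{sec:logic} and~\ref{sec:oss} introduce the calculus and its
one-step logic. We prove an exponential model property in
Section~\ref{sec:small}, and derive the \ExpTime bound in
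Section~\ref{sec:elim} and the reduction in Section~\ref{sec:transfer}. Frame
conditions are added in Section~\ref{sec:frames}, and the counterexamples are
given in Section~\ref{sec:counter}.

\paragraph{Related Work}
Before~\cite{KPS,HS}, generic \ExpTime bounds for coalgebraic hybrid
logic~\cite{SPK} and for the coalgebraic $\mu$-calculus~\cite{CKP} were obtained
from tractable sets of tableau rules. The exponential model property is known
for the coalgebraic $\mu$-calculus without our extensions~\cite{CKP,FLV,HS}.
Copointed functors were introduced into the complexity analysis of modal logics
by Schr\"oder and Pattinson~\cite{SP}, for satisfiability without global
assumptions.

Over Kripke frames, \ExpTime bounds are known for the hybrid $\mu$-calculus with
converse~\cite{SV} and for the hybrid graded $\mu$-calculus~\cite{BLMV}. From
these papers we take the idea of fixing the named states in advance and
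unravelling only the remainder of a model. We do not treat converse, whose
combination with nominals, counting, and fixpoints is undecidable~\cite{BP}.
Presburger constraints have also been combined with B\"uchi tree
automata~\cite{BF}. To our knowledge, the bounds for the hybrid Presburger and
probabilistic $\mu$-calculi are new.

Our ranks are a version of signatures~\cite{SE} and small progress
measures~\cite{Jur}. Such measures have been stored in propositional variables
before, in reductions of parity games to SAT~\cite{HKLN}. Type elimination goes
back to Pratt~\cite{Pratt}, and we combine it with one-step satisfiability as
in~\cite{KPS}. The counterexamples use the classical device of hiding
information at places that an algorithm does not query~\cite{BGS}.

\section{Preliminaries}\label{sec:prelims}

We consider directed graphs whose vertices~$u$ carry \emph{priorities}
$\Omega(u)\in\{0,\dots,d\}$. An infinite path is \emph{even} if the highest
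priority that occurs infinitely often on it is even. A graph is \emph{even} if
all its infinite paths are even. In a parity game, Eloise wins the even plays
and her opponent Abelard the other infinite plays; a player who cannot move
loses. We use two standard results.

\begin{fact}[\cite{EJ,Zie}]\label{fact:pos}
In a parity game with finitely many priorities, on a graph of any cardinality,
Eloise has a single positional strategy that wins from all positions from which
she can win.
\end{fact}

\begin{fact}[\cite{Safra,Pit}]\label{fact:det}
The complement of the language of a nondeterministic B\"uchi automaton with~$n$
states is accepted by a deterministic parity automaton with $2^{O(n\log n)}$
states.
\end{fact}

A \emph{rank} is a tuple $r=(r_e)$ of natural numbers, indexed by the odd
$e\le d$. We write $r\rhd_e r'$ if $r_{e'}\ge r'_{e'}$ for all odd $e'>e$, and
moreover $r_e>r'_e$ in case~$e$ is odd. A \emph{ranking} of a graph assigns
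ranks $r(u)$ to the vertices such that $r(u)\rhd_{\Omega(u)}r(v)$ for all edges
$(u,v)$. The following is well known (cf.~\cite{Jur}).

\begin{lemma}\label{lem:rank}
A graph that has a ranking is even. An even graph with at most~$M$ vertices has
a ranking with entries at most~$M$.
\end{lemma}
\begin{proof}
If the highest priority~$e$ that recurs on an infinite path is odd, then from
some point on, the $e$-th entry of the rank never increases, and it decreases
infinitely often. This is impossible. For the second claim, let $r(u)_e$ be the
largest number of vertices of priority~$e$ on a path from~$u$ that has no
priority above~$e$, or~$0$ if $\Omega(u)>e$. Since the graph is even, no such
path repeats a vertex of priority~$e$, so $r(u)_e\le M$. For an edge $(u,v)$,
the required inequalities follow by prefixing~$u$ to paths from~$v$.
\end{proof}

A problem~$P$ \emph{\NP-reduces} to a problem~$P'$ if there is a
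nondeterministic polynomial-time machine that outputs lists of instances
of~$P'$, such that an input is in~$P$ iff some run outputs only members of~$P'$.
The classes \NP, \PSpace, \ExpTime, \NExpTime, and \ExpSpace are closed under
such reductions.

\section{Coalgebraic Hybrid Fixpoint Logic}\label{sec:logic}

A \emph{logic}~$\Lambda$ consists of a functor $T\colon\mathsf{Set}\to\mathsf{Set}$
and a set of modalities~$\hearts$ of finite arities, each interpreted by a
\emph{predicate lifting}. That is, for $k$-ary~$\hearts$ we are given a relation
$t\models\hearts(A_1,\dots,A_k)$ between elements $t\in TX$ and subsets
$A_j\subseteq X$, which is \emph{natural}: for $f\colon X\to Y$ and
$C_j\subseteq Y$,
\begin{equation}\label{eq:nat}
Tf(t)\models\hearts(C_1,\dots,C_k)\iff
t\models\hearts(f^{-1}[C_1],\dots,f^{-1}[C_k]).
\end{equation}
Every argument position has a \emph{polarity} in $\{1,-1,0\}$, computable in
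polynomial time from~$\hearts$. The lifting must be monotone in positions of
polarity~$1$ and antitone in positions of polarity~$-1$; polarity~$0$ is always
permitted. For $\epsilon=1$ or $\epsilon=-1$, we write $\epsilon\phi$ for~$\phi$
or $\neg\phi$, respectively, and $\epsilon A$ for~$A$ or its complement.

\emph{Formulae} are given by the grammar
\[
\phi::=\bot\mid p\mid i\mid Z\mid\neg\phi\mid\phi\land\phi\mid
\hearts(\phi_1,\dots,\phi_k)\mid\ubox\phi\mid\mu Z.\,\phi,
\]
where $p$, $i$, $Z$ range over atoms, nominals, and fixpoint variables. In
$\mu Z.\,\phi$, no free occurrence of~$Z$ in~$\phi$ may lie in an argument of
polarity~$0$, and each must lie under an even total number of negations and
arguments of polarity~$-1$. We write $\nu$ and $\udia$ for the duals of~$\mu$
and~$\ubox$. The satisfaction operator $@_i\phi$ abbreviates $\ubox(i\to\phi)$.
Formulae are encoded as strings over a fixed alphabet, with numbers in binary,
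and $|\phi|$ is the length of the encoding.

A \emph{model} $(X,\gamma,\pi)$ consists of a nonempty set~$X$ of states, a map
$\gamma\colon X\to TX$, and a valuation~$\pi$ that assigns subsets of~$X$ to
atoms and singletons to nominals. A state~$x$ satisfies
$\hearts(\phi_1,\dots,\phi_k)$ if
$\gamma(x)\models\hearts(\Sem{\phi_1},\dots,\Sem{\phi_k})$, where $\Sem\phi$ is
the set of states satisfying~$\phi$. It satisfies $\ubox\phi$ if $\Sem\phi=X$.
The other clauses are as usual, with~$\mu$ denoting least fixpoints.

\begin{definition}
The problem $\MSat(\Lambda)$ asks whether a given closed formula holds in some
state of some model. A formula is \emph{modal} if it contains no nominals,
fixpoint variables, fixpoints, or~$\ubox$. The problem $\GSat(\Lambda)$ asks,
given modal formulae $\phi$ and~$\psi$, whether~$\phi$ is
\emph{$\psi$-satisfiable}, i.e.\ whether there is a model with $\Sem\psi=X$ and
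$\Sem\phi\ne\emptyset$.
\end{definition}

Thus, $\GSat(\Lambda)$ is the special case of $\MSat(\Lambda)$ where the input
has the form $\phi\land\ubox\psi$ with $\phi,\psi$ modal. Note that atoms are
always part of the language.

\begin{definition}\label{def:box}
The logic~$\Lambda$ \emph{has boxes} if from each modality~$\hearts$ one can
compute in polynomial time a formula $\Box_\hearts a$, which is a Boolean
combination of modalities applied to Boolean formulae in one variable~$a$, such
that the following hold for all $t\in TX$ and $A,C_1,\dots,C_k\subseteq X$.
\begin{itemize}
\item[(B1)] $t\models\Box_\hearts X$.
\item[(B2)] If $t\models\Box_\hearts A$, then $t\models\hearts(C_1,\dots,C_k)$
iff $t\models\hearts(A\cap C_1,\dots,A\cap C_k)$.
\end{itemize}
\end{definition}

\subsection{Arithmetic Modalities}\label{sec:examples}

Our running examples are those of~\cite{KPS}. In \emph{Presburger modal
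logic}~\cite{DL}, $TX$ is the set of finite multisets over~$X$, and the
modalities are the constraints $\sum_j u_j\cdot\sharp\phi_j\sim v$. Here $u_j,v$
are integers, $\sim$ is $<$, $>$, $=$, or a congruence, and $\sharp\phi$ is the
total multiplicity of the successors satisfying~$\phi$. In inequalities, the
signs of the~$u_j$ determine the polarities; in the other constraints, we use
polarity~$0$. The formula $\sharp(\neg a)=0$ is a box for all modalities. The
example from the introduction, with edges leading to shareholders, becomes
\[
\mu Z.\ i\lor(\sharp Z-\sharp\neg Z>0).
\]

In \emph{probabilistic modal logic with polynomial inequalities}, $TX$ is the
set of discrete subprobability distributions on~$X$. The modalities are
$P(w(\phi_1),\dots,w(\phi_k))\ge0$ for rational polynomials~$P$, where $w(\phi)$
is the probability of moving to a state satisfying~$\phi$. A position gets
polarity $1$ or~$-1$ if all monomials containing its variable have positive or
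negative coefficients, respectively, and polarity~$0$ otherwise. The formula
$-w(\neg a)\ge0$ is a box. In either logic, one may have several transition
relations; then $\Box_\hearts$ is the conjunction of the boxes for the relations
mentioned in~$\hearts$.

\subsection{Normal Forms and Witnesses}

A \emph{literal} is $\bot$, an atom, a nominal, or the negation of one of these.
A closed formula is \emph{normal} if it binds no variable twice and is built from
literals and variables using $\land$, $\lor$, $\ubox$, $\udia$, $\mu$, $\nu$,
and \emph{signed modalities}
$\epsilon\hearts(\epsilon_1\chi_1,\dots,\epsilon_k\chi_k)$. In the latter, if
position~$j$ has nonzero polarity, then $\epsilon_j$ is $\epsilon$ times that
polarity. Otherwise, $\epsilon_j=1$ and $\chi_j$ is an atom, called a
\emph{parameter}.

Every closed formula can be transformed in polynomial time into an
equisatisfiable normal one. Indeed, arguments~$\rho$ of polarity~$0$ are closed.
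Working from the inside out, replace each of them by a fresh atom~$p$ and add
the top-level conjunct $\ubox(p\leftrightarrow\rho)$. Then push negations
inwards and rename bound variables. This introduces no fixpoints if there were
none.

\emph{Until the end of Section~\ref{sec:frames}, we fix a normal formula~$\chi$
and put $n=|\chi|$.} Atoms and nominals not occurring in~$\chi$ are ignored. The
\emph{nodes} of~$\chi$ are its subformula occurrences with respect to the above
grammar, except parameters. The \emph{children} of a node are its immediate
subformulae other than parameters; the only child of a variable is its binder.
Binders receive priorities $\Omega(q)\le 2n$, odd for~$\mu$ and even for~$\nu$,
that exceed the priorities of all binders in their scope. All other nodes have
priority~$0$. Nodes headed by $\ubox$ or~$\udia$ are \emph{global}, and nodes
headed by a signed modality are \emph{modal}.

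Let $q$ be a modal node with children $q_1,\dots,q_m$, and let~$X$ be a set
equipped with a valuation of the atoms. We write $t\models q(A_1,\dots,A_m)$ if
$t\in TX$ satisfies the signed modality when each~$q_j$ is interpreted as~$A_j$
and the parameters are interpreted by the valuation. This is monotone in
the~$A_j$. By~\eqref{eq:nat}, if $f\colon X\to X'$ preserves the truth values of
atoms and $f[A_j]\subseteq A_j'$ for all~$j$, then
\begin{equation}\label{eq:transport}
t\models q(A_1,\dots,A_m)\quad\Longrightarrow\quad Tf(t)\models q(A'_1,\dots,A'_m).
\end{equation}

The \emph{positions} in a model are the global nodes and the pairs $(q,x)$ of a
non-global node and a state. For global~$q$, we let $(q,x)$ denote the
position~$q$, whatever~$x$ is. Positions inherit priorities from their nodes.

\begin{definition}
A \emph{witness} in a model $(X,\gamma,\pi)$ is an even graph $(W,E)$ whose
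vertices are positions, such that $(\chi,x_0)\in W$ for some~$x_0$, and the
following hold for all $(q,x)\in W$.
\begin{itemize}
\item[(W1)] If $q$ is a literal, then $x$ satisfies~$q$.
\item[(W2)] If $q$ is a conjunction, a binder, or a variable, then
$(q,x)\mathrel E(q',x)$ for every child~$q'$ of~$q$. If~$q$ is a disjunction,
this holds for some child.
\item[(W3)] If $q$ is modal, then $\gamma(x)\models q(A_1,\dots,A_m)$, where
$A_j=\{y\mid(q,x)\mathrel E(q_j,y)\}$.
\item[(W4)] If $q=\ubox q'$, then $q\mathrel E(q',y)$ for every $y\in X$. If
$q=\udia q'$, this holds for some~$y$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:witness}
A model has a state satisfying~$\chi$ iff it has a witness.
\end{lemma}
\begin{proof}
This is adequacy of the evaluation game of the $\mu$-calculus~\cite{EJ} (for the
coalgebraic version, see~\cite{CKP,HS}): $x$ satisfies~$\chi$ iff Eloise wins
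from $(\chi,x)$. At a modal position $(q,x)$, she picks sets with
$\gamma(x)\models q(A_1,\dots,A_m)$, and Abelard moves to some $(q_j,y)$ with
$y\in A_j$.

The relational version of adequacy suffices to see this. In a fixed model,
parameters and nominals are constants. Adjoin all tuples $(A_1,\dots,A_m)$ as
auxiliary states, with a $q$-edge from~$x$ to the tuple if
$\gamma(x)\models q(A_1,\dots,A_m)$, and with $j$-edges from the tuple to the
elements of~$A_j$. By monotonicity, $q$ is then equivalent on~$X$ to
$\langle q\rangle\bigwedge_j[j]q_j$. Moreover, $\ubox$ is the box of the relation
$X\times X$. The game positions belonging to one global node have the same
moves, and can be merged.

Now a witness gives Eloise a strategy all of whose plays follow~$E$, and which is
hence winning. Conversely, her winning region, with the moves allowed by a
strategy as in Fact~\ref{fact:pos}, is a witness.
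\end{proof}

\section{One-Step Satisfiability}\label{sec:oss}

We recall the hypothesis used in~\cite{KPS}.

\begin{definition}
A \emph{one-step pair} $(\phi,\eta)$ consists of a conjunction~$\phi$ of
formulae $\epsilon\hearts(a_1,\dots,a_k)$, in which no propositional variable
occurs twice, and a set~$\eta$ of truth assignments to the variables of~$\phi$,
given as a bit vector. A map $g\colon X\to\eta$ interprets each variable~$a$ as
$\{x\mid g(x)(a)=\top\}$. The pair is \emph{satisfiable} if for some~$X$ and some
such~$g$, there is $t\in TX$ that satisfies~$\phi$ under~$g$. The \emph{strict
one-step satisfiability problem} is to decide this, with the input size taken to
be~$|\phi|$ alone.
\end{definition}

\begin{lemma}\label{lem:onestep}
Let $g\colon S\to\eta$ be surjective. Then $(\phi,\eta)$ is satisfiable iff some
$t\in TS$ satisfies~$\phi$ under~$g$.
\end{lemma}
\begin{proof}
Suppose that $t'\in TX$ satisfies~$\phi$ under $g'\colon X\to\eta$. Choose
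$f\colon X\to S$ with $g\circ f=g'$, put $t=Tf(t')$, and use~\eqref{eq:nat}. The
converse is trivial.
\end{proof}

\begin{example}\label{ex:oss}
The strict one-step satisfiability problem is in \NP for Presburger modal logic,
and in \PSpace for probabilistic modal logic with polynomial
inequalities~\cite[Section~4]{KPS}.
\end{example}

\section{Small Models}\label{sec:small}

We next show that if~$\chi$ is satisfiable, then it has a model of exponential
size. This bound is what will later allow us to write ranks with polynomially
many bits. The usual construction forms a product with a deterministic
automaton, and so makes copies of states. Named states must not be copied. We
therefore keep them out of the product, and let the automaton check that paths
between them do nothing that was not already possible in the original model.

Fix a model $(X,\gamma,\pi)$ with a witness $(W,E)$, where $(\chi,x_0)\in W$. The
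set~$N$ of \emph{anchors} consists of~$x_0$, the states named by nominals, and,
for each $\udia$-node in~$W$, one state~$y$ as in~(W4). Then $|N|\le n+1$. Put
$Y=X\setminus N$; we may assume $Y\neq\emptyset$. A position is \emph{special} if
it is global or its state is an anchor. There are $O(n^2)$ special positions. A
\emph{summary} is a triple $(u,e,v)$ such that $u$ and~$v$ are special and there
is an $E$-path from~$u$ to~$v$ that has at least one edge and highest
priority~$e$.

The \emph{positions at} $y\in Y$ are the $(q,y)$ with~$q$ non-global. The
\emph{colour} $\col(y)$ records the following data, with the name~$y$ erased:
\begin{itemize}
\item which atoms hold at~$y$, and which positions at~$y$ are in~$W$;
\item the $E$-edges between positions at~$y$;
\item the $E$-edges, in either direction, between positions at~$y$ and special
positions.
\end{itemize}
There are $2^{O(n^3)}$ colours. For $x,y\in Y$, we define the \emph{letter}
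\[
a(x,y)=\bigl(\col(x),\ \{(q,q')\mid q,q'\text{ non-global},\ (q,x)\mathrel E(q',y)\}\bigr).
\]
An infinite word $w=a_0a_1\dots$ of letters determines a graph $G(w)$. Its
vertices are the special positions and the pairs $(q,l)$ of a non-global node
and a \emph{level} $l\in\mathbb N$. The first component of~$a_l$ prescribes the
edges within level~$l$ and those between level~$l$ and special positions. The
second component prescribes the edges from level~$l$ to level $l+1$. There are
no other edges. We call~$w$ \emph{good} if the following hold in $G(w)$.
\begin{itemize}
\item[(G1)] Every infinite path that avoids special positions is even.
\item[(G2)] If a path with at least one edge leads from a special position~$u$
to a special position~$v$, has no special inner vertex, and has highest
priority~$e$, then $(u,e,v)$ is a summary.
\end{itemize}

\begin{lemma}\label{lem:good}
\begin{enumerate}
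\item Suffixes of good words are good.
\item For all $y_0,y_1,\dots\in Y$, the word $a(y_0,y_1)a(y_1,y_2)\dots$ is good.
\item The good words are accepted by a deterministic parity automaton~$D$ with
$2^{n^{O(1)}}$ states.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The graph of a suffix of~$w$ embeds into $G(w)$.

(2) The map that sends $(q,l)$ to $(q,y_l)$ and fixes special positions preserves
priorities and takes edges to $E$-edges.

(3) By Fact~\ref{fact:det}, it suffices to accept the words that are not good
with a B\"uchi automaton that has polynomially many states. The automaton waits
for some time and then follows a violating path, guessing on each letter the
portion of the path that lies in the current level. To detect a violation
of~(G2), it stores~$u$, the current node, and the highest priority so far. It
enters an accepting sink on reaching a special~$v$ for which the resulting triple
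is not a summary. For~(G1), it stores the current node and a guessed odd
priority~$e$. It allows only priorities up to~$e$, and visits an accepting state
after each portion that contains~$e$. A violating path that stays in one level
forever is visible in a single letter, on which the automaton may also enter the
sink.
\end{proof}

Let $s_0$ be the initial state of~$D$, and~$\delta$ its transition function. A
pair $(y,s)$ is \emph{reachable} if
$s=\delta(s_0,a(y_0,y_1)\dots a(y_{l-1},y_l))$ for some $l\ge0$ and
$y_0,\dots,y_l\in Y$ with $y_l=y$. Put
\[
H=\{(\col(y),s)\mid(y,s)\text{ reachable}\}.
\]
We choose representatives of the elements of~$H$ by means of a parity game. At
$(c,s)\in H$, Eloise picks $x\in Y$ such that $\col(x)=c$ and $(x,s)$ is
reachable. Then Abelard picks $y\in Y$. This round \emph{produces} the letter
$a(x,y)$, has the priority of~$s$, and leads to
$(\col(y),\delta(s,a(x,y)))\in H$.

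\begin{lemma}\label{lem:reps}
Eloise has a positional strategy $z\mapsto x_z$ such that every infinite play
that follows it, from any $z\in H$, produces a good word.
\end{lemma}
\begin{proof}
Eloise wins from every position by making any legal first move and afterwards
always picking the state that Abelard has just picked. Indeed, the resulting
sequence of automaton states is a tail of the run of~$D$ on a word as in
Lemma~\ref{lem:good}(2). By Fact~\ref{fact:pos}, she has a positional strategy
that wins everywhere. A word produced under this strategy from $(c,s)$ is
accepted by~$D$ from~$s$. Since~$s$ is reachable from~$s_0$, this word is a
suffix of a good word, and hence good.
\end{proof}

We define a model on the disjoint union $X'$ of~$N$ and~$H$. Put $x_z=z$ for
$z\in N$. For $z\in X'$, define $f_z\colon X\to X'$ by
\[
f_z(y)=\begin{cases}
y&\text{if }y\in N,\\
(\col(y),s_0)&\text{if }y\in Y\text{ and }z\in N,\\
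z&\text{if }z\in H\text{ and }y=x_z,\\
(\col(y),\delta(s,a(x_z,y)))&\text{if }z=(c,s)\in H\text{ and }y\in Y\setminus\{x_z\}.
\end{cases}
\]
Then $f_z(x_z)=z$, and the first component of $f_z(y)$ is $\col(y)$ for all
$y\in Y$. Put $\gamma'(z)=Tf_z(\gamma(x_z))$, and let the same atoms and nominals
hold at~$z$ as at~$x_z$. Nominals still denote singletons, because they name
anchors. Each~$f_z$ preserves the truth values of atoms.

\begin{lemma}\label{lem:smallwitness}
The model on~$X'$ has a witness.
\end{lemma}
\begin{proof}
Put $W'=\{(q,z)\mid(q,x_z)\in W\}$. Let $E'$ consist of
\begin{itemize}
\item[(i)] the $E$-edges between special positions;
\item[(ii)] for each $z=(c,s)\in H$, the edges that~$c$ prescribes among positions
at~$z$ and between these and special positions;
\item[(iii)] the edges from $(q,z)$ to $(q',f_z(y))$, where $z\in H$,
$y\in Y\setminus\{x_z\}$, the nodes $q,q'$ are non-global, and
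$(q,x_z)\mathrel E(q',y)$.
\end{itemize}
For all $z\in X'$, $y\in X$, and non-global~$q$, we have
\begin{equation}\label{eq:edges}
(q,x_z)\mathrel E(q',y)\quad\Longrightarrow\quad(q,z)\mathrel{E'}(q',f_z(y)).
\end{equation}
This is by~(i) if both ends are special, and by~(ii) if exactly one end is
special. If neither is special, it is by~(ii) for $y=x_z$, and by~(iii)
otherwise. Clearly, $(\chi,x_0)\in W'$, and (W1) holds. Condition~(W2) follows
from~\eqref{eq:edges} and $f_z(x_z)=z$, and (W3) from~\eqref{eq:edges}
and~\eqref{eq:transport}. If $q=\ubox q'$ is in~$W$ and $z\in X'$, then
$q\mathrel E(q',x_z)$, so $q\mathrel{E'}(q',z)$ by~(i) or~(ii). For
$\udia$-nodes, (W4) holds by~(i) and the choice of~$N$.

It remains to show that $(W',E')$ is even. Take an infinite path, and a maximal
stretch of non-special positions on it. Each edge of type~(iii) in the stretch
corresponds to a round of the game in which Eloise picks~$x_z$ and Abelard
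picks~$y$. The other edges of the stretch stay at the current element of~$H$.
These rounds thus form a play that follows Eloise's strategy. If the play is
finite, extend it to an infinite one that follows the strategy. It then produces
a good word~$w$, and the stretch, together with the adjacent special positions,
is the image of a path in $G(w)$ with the same priorities.

If the path contains only finitely many special positions, it is therefore even
by~(G1). Otherwise, let $u_0,u_1,\dots$ be its special positions in order, and
let~$e_l$ be the highest priority on the piece from~$u_l$ to~$u_{l+1}$. By~(G2)
or~(i), each $(u_l,e_l,u_{l+1})$ is a summary. Concatenating the corresponding
$E$-paths gives an infinite $E$-path whose highest recurring priority is
$\limsup_l e_l$. This number is thus even, and it is also the highest recurring
priority of the given path.
\end{proof}

By Lemma~\ref{lem:witness} and the bounds on $N$, $D$, and the number of colours,
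we obtain

\begin{theorem}[Exponential model property]\label{thm:small}
There is a polynomial~$P$, independent of~$\Lambda$, such that every satisfiable
normal formula of length~$n$ is satisfied in a model with at most $2^{P(n)}$
states.
\end{theorem}

\section{Type Elimination}\label{sec:elim}

We now enrich types with ranks, which turns the parity condition into a local
one. Put $M=n\cdot2^{P(n)}$, a bound on the number of positions in a model as in
Theorem~\ref{thm:small}. A \emph{label}~$\ell$ assigns truth values to the atoms
and nominals, and assigns to some of the nodes~$q$ a rank $\ell(q)$ with entries
at most~$M$. Labels have codes of polynomial length. We write
$\ell\to_{q,q'}\ell'$ if $\ell(q)$ and $\ell'(q')$ are defined and
$\ell(q)\rhd_{\Omega(q)}\ell'(q')$.

\begin{definition}
A \emph{seed} is a set~$B$ of at most $n+1$ labels such that $\ell(\chi)$ is
defined for some $\ell\in B$, and each nominal is true in exactly one label
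in~$B$. A label~$\ell$ is a \emph{$B$-type} if the following hold.
\begin{itemize}
\item[(T1)] As a partial map on global nodes, $\ell$ coincides with every label
in~$B$. If~$\ell$ makes some nominal true, then $\ell\in B$.
\item[(T2)] Whenever $\ell(q)$ is defined:
\begin{itemize}
\item if $q$ is a literal, then~$\ell$ makes it true;
\item if $q$ is a conjunction, a binder, a variable, or a $\ubox$-node, then
$\ell\to_{q,q'}\ell$ for every child~$q'$;
\item if $q$ is a disjunction, then $\ell\to_{q,q'}\ell$ for some child~$q'$;
\item if $q=\udia q'$, then $\ell\to_{q,q'}\ell'$ for some $\ell'\in B$.
\end{itemize}
\end{itemize}
Every set~$S$ of labels carries an evident valuation of the atoms. We say that
$t\in TS$ \emph{realizes} $\ell\in S$ \emph{over}~$S$ if for every modal node~$q$
such that $\ell(q)$ is defined,
\begin{equation}\label{eq:realize}
t\models q(A_1,\dots,A_m),\qquad\text{where }A_j=\{\ell'\in S\mid\ell\to_{q,q_j}\ell'\}.
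\end{equation}
A \emph{certificate for~$B$} is a set $S\supseteq B$ of $B$-types, each of which
is realized over~$S$.
\end{definition}

\begin{lemma}\label{lem:cert}
The formula~$\chi$ is satisfiable iff some seed has a certificate.
\end{lemma}
\begin{proof}
\emph{`If':} Let $S$ be a certificate for~$B$. Form a model on~$S$ by letting
$\gamma(\ell)$ realize~$\ell$ and reading the valuation off the labels. Nominals
denote singletons by~(T1) and the definition of seeds. Let~$W$ consist of the
positions $(q,\ell)$ such that $\ell(q)$ is defined, and put
$r(q,\ell)=\ell(q)$. For global~$q$, this is independent of~$\ell$ by~(T1). Let
$u\mathrel E v$ iff $r(u)\rhd_{\Omega(u)}r(v)$. Then $(W,E)$ is even by
Lemma~\ref{lem:rank}. Conditions (W1), (W2), and (W4) follow from~(T2); for
$\ubox$-nodes, apply (T2) to every $\ell\in S$. Condition~(W3)
is~\eqref{eq:realize}. So $(W,E)$ is a witness.

\emph{`Only if':} Take a model $(X,\gamma,\pi)$ as in Theorem~\ref{thm:small}, a
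witness $(W,E)$ in it, and a ranking~$r$ of the witness with entries at most~$M$.
Let $\lab(x)$ record the atoms and nominals true at~$x$, and the ranks $r(q,x)$
for $(q,x)\in W$. Put $S=\lab[X]$ and $B=\lab[N]$, where~$N$ is a set of anchors
for this witness. Then~$B$ is a seed, and $S$ consists of $B$-types by (W1),
(W2), and~(W4). Since $(q,x)\mathrel E(q_j,y)$ implies
$\lab(x)\to_{q,q_j}\lab(y)$, it follows from (W3) and~\eqref{eq:transport} that
$T\lab(\gamma(x))$ realizes $\lab(x)$ over~$S$.
\end{proof}

\begin{alg}\label{alg:elim}
(Decide satisfiability of~$\chi$.) For each seed~$B$, do the following.
\begin{enumerate}
\item Let $S$ be the set of all $B$-types.
\item While some $\ell\in S$ is not realized over~$S$, remove it from~$S$.
\item If $B\subseteq S$, return `yes'.
\end{enumerate}
If no seed succeeds, return `no'.
\end{alg}

\begin{lemma}\label{lem:alg}
Algorithm~\ref{alg:elim} is correct. It runs in exponential time, apart from
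exponentially many satisfiability tests for one-step pairs $(\phi,\eta)$ with
$|\phi|$ polynomial in~$n$ and $\eta\neq\emptyset$.
\end{lemma}
\begin{proof}
A label realized over~$S$ is realized over every superset of~$S$, as one sees by
applying~\eqref{eq:transport} to the inclusion map. Hence no element of a
certificate for~$B$ is ever removed. Conversely, if $B\subseteq S$ in Step~3,
then~$S$ is a certificate. Correctness follows by Lemma~\ref{lem:cert}.

There are exponentially many labels and seeds. To test whether~$\ell$ is realized
over~$S$, let~$\phi$ contain a conjunct
$\epsilon\hearts(a_{q,1},\dots,a_{q,k})$ for each modal node
$q=\epsilon\hearts(\dots)$ such that $\ell(q)$ is defined. For $\ell'\in S$, let
$g(\ell')$ make $a_{q,j}$ true iff~$\ell'$ is in the set that
\eqref{eq:realize} passes to the $j$-th argument of~$\hearts$. (This set is one
of the~$A_{j'}$, its complement, or the extension of a parameter.) By
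Lemma~\ref{lem:onestep}, $\ell$ is realized over~$S$ iff $(\phi,g[S])$ is
satisfiable.
\end{proof}

This proves our first main result.

\begin{theorem}[Complexity of the hybrid $\mu$-calculus]\label{thm:exptime}
Let $\Lambda$ be any logic whose strict one-step satisfiability problem is in
\ExpTime. Then $\MSat(\Lambda)$ is in \ExpTime.
\end{theorem}

\begin{example}
By Example~\ref{ex:oss}, the hybrid $\mu$-calculi with the universal modality
over Presburger modal logic and over probabilistic modal logic with polynomial
inequalities are in \ExpTime. They are \ExpTime-complete, since their modal
fragments with global assumptions are already \ExpTime-hard~\cite{KPS}.
\end{example}

\section{Eliminating Fixpoints and Nominals}\label{sec:transfer}

We now assume that~$\Lambda$ has boxes, and express the existence of a
certificate by a modal global assumption. The difficulty is that the sets~$A_j$
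in~\eqref{eq:realize} depend on the current label, so there are exponentially
many of them. We solve this by handing a copy of the current label to all
successors, which then perform the comparison of ranks themselves. We alternate
between two registers for this copy, which allows a state to be its own
successor; this will be needed in Section~\ref{sec:frames}.

Fix a seed~$B$. Take three vectors $L,U^0,U^1$ of fresh atoms, each holding the
code of one label, and a further fresh atom~$c$. Put $c_1=c$ and $c_0=\neg c$.
The statements `$L$ is a $B$-type', `$L=\ell$', `$L=U^h$', `$L(q)$ is defined',
and `$U^h\to_{q,q'}L$' are Boolean combinations of polynomially many comparisons
of binary numbers. They are therefore expressed by Boolean formulae computable
in polynomial time. Let $\psi_B$ be the conjunction of `$L$ is a $B$-type' and
the following formulae, for $h=0,1$.
\begin{itemize}
\item[(R1)] $c_h\to(L=U^h)$.
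\item[(R2)] $c_h\land u\to\Box_\hearts u$, for each modality~$\hearts$ in~$\chi$
and each~$u$ that is an atom of~$U^h$ or the negation of one.
\item[(R3)] $c_h\land(L(q)\text{ is defined})\to q(\alpha_1,\dots,\alpha_m)$, for
each modal node~$q$.
\end{itemize}
Here, $q(\alpha_1,\dots,\alpha_m)$ arises from~$q$ by replacing each child~$q_j$
with the formula $\alpha_j=(U^h\to_{q,q_j}L)$, and each parameter with the atom
of~$L$ that holds its truth value. So $\psi_B$ is a modal formula, computable in
polynomial time from $\chi$ and~$B$.

\begin{lemma}\label{lem:reduction}
The seed~$B$ has a certificate iff for each $\ell\in B$, the formula $L=\ell$ is
$\psi_B$-satisfiable.
\end{lemma}
\begin{proof}
\emph{`Only if':} Let $S$ be a certificate, and let $t_\ell\in TS$
realize~$\ell\in S$. We build a model on $X=S\times S\times\{0,1\}$. At a state
$z=(\ell_0,\ell_1,h)$, we let $U^0=\ell_0$, $U^1=\ell_1$, $L=\ell_h$, and~$c_h$
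hold. Define $f_z\colon S\to X$ by $f_z(\ell_h)=z$; for $\ell'\ne\ell_h$, obtain
$f_z(\ell')$ from~$z$ by replacing $\ell_{1-h}$ with~$\ell'$, and~$h$ with $1-h$.
In both cases,
\begin{equation}\label{eq:registers}
L=\ell'\quad\text{and}\quad U^h=\ell_h\quad\text{hold at }f_z(\ell').
\end{equation}
Put $\gamma(z)=Tf_z(t_{\ell_h})$. At every state, $L$ is a $B$-type and (R1)
holds. If~$u$ is as in~(R2) and holds at~$z$, then $f_z^{-1}[\Sem u]=S$
by~\eqref{eq:registers}, so $\gamma(z)\models\Box_\hearts\Sem u$ by~(B1)
and~\eqref{eq:nat}. Again by~\eqref{eq:registers}, $f_z^{-1}[\Sem{\alpha_j}]$ is
the set~$A_j$ from~\eqref{eq:realize} for the label~$\ell_h$, and~$f_z$ respects
the parameters. So (R3) follows from~\eqref{eq:nat}. Thus, $\psi_B$ holds
everywhere, and every $\ell\in B$ is the value of~$L$ at some state.

\emph{`If':} For each label in~$B$, take a model that witnesses the assumption.
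Let~$S$ be the set of all values that~$L$ takes in these models. Then
$B\subseteq S$, and~$S$ consists of $B$-types. Given $\ell\in S$, pick one of the
models, $(X,\gamma,\pi)$, and a state $x\in X$ at which $L=\ell$. Let
$\lab\colon X\to S$ read off the value of~$L$. We show that $T\lab(\gamma(x))$
realizes~$\ell$.

Say $c_h$ holds at~$x$, and let~$Y$ be the set of states at which $U^h=\ell$.
By~(R1), $Y$ is the intersection of the sets $\Sem u$, taken over those~$u$ as
in~(R2) that hold at~$x$. Let $q=\epsilon\hearts(\dots)$ be a modal node such
that $\ell(q)$ is defined. By~(R2) and repeated use of~(B2), whether
$\gamma(x)\models\hearts(C_1,\dots,C_k)$ holds depends only on the sets
$C_j\cap Y$. On~$Y$, the set $\Sem{\alpha_j}$ agrees with $\lab^{-1}[A_j]$, for
$A_j$ as in~\eqref{eq:realize}. Hence (R3) gives
$\gamma(x)\models q(\lab^{-1}[A_1],\dots,\lab^{-1}[A_m])$, with the parameters
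read from~$L$. By~\eqref{eq:nat}, $T\lab(\gamma(x))\models q(A_1,\dots,A_m)$.
\end{proof}

\begin{theorem}[Elimination of fixpoints and nominals]\label{thm:transfer}
\leavevmode
\begin{enumerate}
\item If $\Lambda$ has boxes, then $\MSat(\Lambda)$ \NP-reduces to
$\GSat(\Lambda)$.
\item For every~$\Lambda$, the restriction of $\MSat(\Lambda)$ to fixpoint-free
formulae \NP-reduces to $\GSat(\Lambda)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Normalize the input, guess a seed~$B$, and output the instances
$(L=\ell,\psi_B)$ for $\ell\in B$. This is correct by Lemmas~\ref{lem:cert}
and~\ref{lem:reduction}.

(2) Without fixpoints, all priorities are~$0$, and there is only one rank, the
empty tuple. If $\ell(q)$ is defined, then $\ell\to_{q,q_j}\ell'$ thus just says
that $\ell'(q_j)$ is defined. Let~$\alpha_j$ be `$L(q_j)$ is defined', and omit
(R1) and~(R2). The proof of Lemma~\ref{lem:reduction} then goes through with
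$Y=X$, and uses no boxes.
\end{proof}

\begin{corollary}\label{cor:iff}
Let $\Lambda$ have boxes, and let $\mathcal C$ be one of \NP, \PSpace, \ExpTime,
\NExpTime, and \ExpSpace. Then $\MSat(\Lambda)$ is in~$\mathcal C$ if and only if
$\GSat(\Lambda)$ is in~$\mathcal C$.
\end{corollary}

\begin{example}
The corollary also gives bounds below \ExpTime. If $T$ is the identity functor,
then the next-step modality is its own box. Here $\GSat$ is a special case of
satisfiability in LTL, and so is in \PSpace~\cite{SC}. Hence the hybrid
$\mu$-calculus with the universal modality over functional frames is in \PSpace.
\end{example}

\section{Frame Conditions}\label{sec:frames}

Following~\cite{SP}, a \emph{copointed functor} over~$T$ is a family of sets
$FX\subseteq X\times TX$ such that
\begin{equation}\label{eq:copointed}
(x,t)\in FX\quad\Longrightarrow\quad(f(x),Tf(t))\in FY\qquad\text{for all }f\colon X\to Y.
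\end{equation}
An \emph{$F$-model} is a model in which $(x,\gamma(x))\in FX$ for all~$x$. In the
\emph{strict one-step satisfiability problem over~$F$}, the input $(\phi,\eta)$
is accompanied by some $\kappa\in\eta$. In addition to $g\colon X\to\eta$ and
$t\in TX$, one then requires $x\in X$ such that $g(x)=\kappa$ and $(x,t)\in FX$.

\begin{theorem}\label{thm:frames}
Theorems~\ref{thm:small}, \ref{thm:exptime}, and~\ref{thm:transfer} and
Corollary~\ref{cor:iff} remain true if all models are required to be $F$-models
and one-step satisfiability is taken over~$F$.
\end{theorem}
\begin{proof}
Add the requirement $(\ell,t)\in FS$ to the definition of `$t$ realizes~$\ell$
over~$S$'. The model built from a certificate in Lemma~\ref{lem:cert} is then an
$F$-model. All other constructions apply $Tf$ for a map~$f$ that sends the old
state or label to the new one, so they respect~$F$ by~\eqref{eq:copointed}.
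Specifically, we have $f_z(x_z)=z$ in Section~\ref{sec:small}, and
$f_z(\ell_h)=z$ in Lemma~\ref{lem:reduction}; the element $T\lab(\gamma(x))$ is
used to realize $\lab(x)$ in Lemmas~\ref{lem:cert} and~\ref{lem:reduction}; and
the inclusion map in Lemma~\ref{lem:alg} fixes~$\ell$. Finally, the test in
Lemma~\ref{lem:alg} becomes the instance $(\phi,g[S])$ with $\kappa=g(\ell)$. The
map~$f$ in the proof of Lemma~\ref{lem:onestep} can then be chosen so that
$f(x)=\ell$.
\end{proof}

\begin{example}
Reflexive multigraphs are given by the condition $t(x)\ge1$, and lazy Markov
chains by $t(x)\ge1/2$. Their one-step problems reduce to those of
Example~\ref{ex:oss}: introduce a variable~$a$ that is true exactly in~$\kappa$,
add the conjunct $\sharp a>0$ or $w(a)-1/2\ge0$, respectively, and use
Lemma~\ref{lem:onestep} with $g$ the identity. So both arithmetic hybrid
$\mu$-calculi remain in \ExpTime under these frame conditions.
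\end{example}

\section{Counterexamples}\label{sec:counter}

We finally show that Theorem~\ref{thm:exptime} has no converse, and that
Corollary~\ref{cor:iff} needs boxes. Both examples are instances of one
construction. Let $\Ad_k=\{0,1\}^{3k}$ be the set of \emph{addresses} of
order~$k\ge1$. An \emph{oracle}~$O$ is a family of monotone maps
$O_k\colon\Pow(\Ad_k)\to\Pow(\Ad_k)$. Let $T_OX$ consist of the triples
$(v,U,\CN)$ where $v\in\{0,1\}^\omega$, $U\subseteq X$, and~$\CN$ is a set of
triples $(k,f,A)$ with $f\colon U\to\Ad_k$ and $A\subseteq U$. We require that
whenever $(k,f,A)\in\CN$, then
\[
(v_1,\dots,v_{3k})\in O_k(f[A]),\qquad\text{and}\qquad
(k,f,A')\in\CN\ \text{ for all }A\subseteq A'\subseteq U.
\]
For $g\colon X\to X'$, put $T_Og(v,U,\CN)=(v,g[U],\CN')$, where $(k,f,A)\in\CN'$
iff $(k,f\circ g|_U,U\cap g^{-1}[A])\in\CN$. This is well defined, because
$(f\circ g)[U\cap g^{-1}[A]]=f[A]$ for $A\subseteq g[U]$, and it respects
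identities and composition. For $t=(v,U,\CN)$, we define
\begin{align*}
t&\models b_j&&\text{iff}\quad v_j=1,\\
t&\models\hearts_k(C_1,\dots,C_{3k},A)&&\text{iff}\quad(k,f_C,A\cap U)\in\CN,\\
t&\models\Box A&&\text{iff}\quad U\subseteq A,
\end{align*}
where $f_C$ is the tuple of characteristic functions of the~$C_j$, restricted
to~$U$. Naturality is immediate from the definition of $T_Og$. The last argument
of~$\hearts_k$ and the argument of~$\Box$ have polarity~$1$, and all others
polarity~$0$. Let $\Lambda_O$ be the logic with the modalities $b_j$
and~$\hearts_k$, and let $\Lambda_O^\Box$ be its extension by~$\Box$. The latter
has boxes, with $\Box_\hearts=\Box$ for all~$\hearts$.

\begin{lemma}\label{lem:oracle}
There are a deterministic algorithm~$\mathcal A$ and a constant~$c$ with the
following properties. For every oracle~$O$, the algorithm decides
$\GSat(\Lambda_O^\Box)$ on inputs of length~$m$ in time $2^{cm}$, using
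\emph{queries} for values $O_k(R)$ with $k\le m$. On inputs without~$\Box$, the
queries fall into at most~$m$ \emph{series}; within each series, $k$ is fixed
and each queried set is contained in the previous one.
\end{lemma}
\begin{proof}
We use type elimination for modal formulae~\cite[Section~5]{KPS}. It starts with
the set~$S$ of all propositionally consistent truth assignments to the
subformulae of the input that make the global assumption true. In each round,
it interprets each subformula as the set of types in~$S$ that make it true, and
deletes those types whose modal literals are not jointly satisfied by any
$t\in T_OS$. It accepts iff the target formula is true in a type that is never
deleted.

To test a type, let $U^*\subseteq S$ be the intersection of the arguments of its
positive $\Box$-literals, with $U^*=S$ if there are none. We claim that its
literals are jointly satisfiable iff
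\begin{itemize}
\item[(a)] $U^*\not\subseteq A$ for every literal $\neg\Box A$;
\item[(b)] there are no literals $\hearts_k(C,A)$ and $\neg\hearts_k(C',A')$ such
that $f_C=f_{C'}$ on~$U^*$ and $A\cap U^*\subseteq A'$; and
\item[(c)] some $v$ satisfies the literals $\epsilon b_j$, as well as
$(v_1,\dots,v_{3k})\in O_k(f_C[A\cap U^*])$ for every literal $\hearts_k(C,A)$.
\end{itemize}
Indeed, if $(v,U,\CN)$ satisfies the literals, then $U\subseteq U^*$. The three
conditions hold with~$U$ in place of~$U^*$, and they are preserved when~$U$
grows. Conversely, take~$v$ as in~(c), $U=U^*$, and the least~$\CN$ that is
closed under enlarging the third component and makes the positive
$\hearts_k$-literals true.

Only $O(m)$ bits of~$v$ are relevant, so the test takes time $2^{O(m)}$. On
inputs without~$\Box$, we have $U^*=S$. The set queried for a given
$\hearts_k$-subformula then depends only on~$S$, and shrinks as~$S$ does. We
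form one series for each such subformula.
\end{proof}

After enlarging~$c$, we may assume that for any fixed oracle, $\mathcal A$ makes
at most $2^{cm}$ queries in total on all inputs of length at most~$m$. Choose
$k_0$ such that $c\,2^k<4^k/2$ for $k\ge k_0$. In both examples, $O_k$ is
constantly~$\emptyset$ for $k<k_0$, and the definitions below refer to
$k\ge k_0$. Fix a polynomial-time enumeration $\mathsf M_1,\mathsf M_2,\dots$ of
Turing machines in which every machine occurs infinitely often.

\begin{theorem}[The one-step hypothesis is not necessary]\label{thm:notnec}
There is a logic~$\Lambda$ with boxes such that $\GSat(\Lambda)$ and
$\MSat(\Lambda)$ are in \ExpTime, but the strict one-step satisfiability problem
of~$\Lambda$ is not.
\end{theorem}
\begin{proof}
We take $\Lambda=\Lambda_O^\Box$, where~$O$ is determined by \emph{keys}
$K_k\subseteq\Ad_k$ of size $8^k/2$ and bits~$\beta_k$ as follows:
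\[
O_k(R)=\begin{cases}
\Ad_k&\text{if }|R|>8^k/2\text{, or }R=K_k\text{ and }\beta_k=1,\\
\emptyset&\text{otherwise.}\end{cases}
\]
These maps are monotone. Let $O^{<k}$ be the oracle obtained by setting
$\beta_{k'}=0$ for all $k'\ge k$; it depends only on the keys and bits of index
less than~$k$. By recursion on~$k$, let $K_k$ be the lexicographically first set
of size $8^k/2$ such that $\mathcal A$, run with~$O^{<k}$, never queries
$O_k(K_k)$ on an input of length at most~$2^k$. Such a set exists, since there
are at least $2^{8^k/2}>2^{c2^k}$ candidates. Consider the one-step pair
\[
\bigl(\hearts_k(a_1,\dots,a_{3k},a),\ K_k\times\{\top\}\bigr),
\]
and put $\beta_k=0$ if $\mathsf M_k$ accepts it within $2^{2^k}$ steps, and
$\beta_k=1$ otherwise. Both $K_k$ and~$\beta_k$ are computable in time
$2^{O(2^k)}$.

By Lemma~\ref{lem:onestep} and condition~(c) above, the pair is satisfiable iff
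$O_k(K_k)\neq\emptyset$, that is, iff $\beta_k=1$. Its first component has length
$O(k\log k)$. So every machine that runs in time exponential in the length of the
first component errs on one of these pairs.

Now run~$\mathcal A$ with~$O$ on an input of length~$m$, and let $k_1\ge k_0$ be
least such that $2^{k_1}\ge m$. Suppose that some $O_k(K_k)$ with $k\ge k_1$ is
queried, and take the first such query. All earlier answers agree with $O^{<k}$,
so the run with~$O^{<k}$ makes this query too, contrary to the choice of~$K_k$.
Hence the run coincides with the run with $O^{<k_1}$. That oracle involves only
keys and bits with $2^k<m$, which we can compute in time $2^{O(m)}$. Thus
$\GSat(\Lambda)$ is in \ExpTime, and so is $\MSat(\Lambda)$ by
Corollary~\ref{cor:iff}.
\end{proof}

For the second example, we use a long chain of keys, each of which unlocks the
next. A least fixpoint walks along the entire chain, whereas a global assumption
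of length~$m$ gets only $O(m)$ steps far.

\begin{theorem}[Boxes are needed]\label{thm:gap}
There is a logic~$\Lambda$ such that $\GSat(\Lambda)$ is in \ExpTime, but
$\MSat(\Lambda)$ cannot be decided in time $2^{2^{\sqrt m}}$ on inputs of
length~$m$. This holds already for formulae with a single least fixpoint and
without nominals or~$\ubox$.
\end{theorem}
\begin{proof}
We take $\Lambda=\Lambda_O$ for the following oracle. Put $J_k=2^k-1$, and
identify $\Ad_k$ with $\{0,\dots,J_k\}\times\{0,1\}^{2k}$. A set
$R\subseteq\Ad_k$ then has \emph{rows} $R_j\subseteq\{0,1\}^{2k}$. Call~$R$
\emph{small} if every row has at most $4^k/2$ elements. We will choose keys
$K_{k,j}\subseteq\{0,1\}^{2k}$, of size exactly $4^k/2$ for $j<J_k$ and of size
at most~$1$ for $j=J_k$. If~$R$ is not small, put $O_k(R)=\Ad_k$. If~$R$ is
small, put
\[
O_k(R)_j=\begin{cases}K_{k,j}&\text{if }j=0\text{ or }R_{j-1}=K_{k,j-1},\\
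\emptyset&\text{otherwise.}\end{cases}
\]
Monotonicity follows from the observation that
\begin{equation}\label{eq:rigid}
\text{if $R\subseteq R'$, $R'$ is small, $j<J_k$, and $R_j=K_{k,j}$, then $R'_j=K_{k,j}$.}
\end{equation}
Let $O^{<j}$ arise from~$O$ by deleting all rows of index at least~$j$ from the
answers on small sets. This oracle depends only on the keys $K_{k,j'}$ with
$j'<j$.

\emph{The keys.} We define these by recursion on~$j$, for all~$k$ with
$j\le J_k$. For $j<J_k$, let $K_{k,j}$ be the lexicographically first set of size
$4^k/2$ that differs from~$R_j$ for all queries $O_k(R)$ that~$\mathcal A$, run
with~$O^{<j}$, makes on inputs of length at most~$j$. There are at least
$2^{4^k/2}>2^{cj}$ candidates, so such a set exists. For $j=J_k$, consider the
formula
\[
\theta_k=b_1\land\dots\land b_k\land\mu Z.\,\hearts_k(b_1,\dots,b_{3k},Z).
\]
Let $K_{k,J_k}$ be empty if $\mathsf M_k$ accepts~$\theta_k$ within
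$2^{2^k}=2^{j+1}$ steps, and $\{0\dots0\}$ otherwise. In either case, $K_{k,j}$
is computable in time $2^{O(j+k)}$ from the keys $K_{k',j'}$ with $k'\le j$ and
$j'<j$. So all keys with both indices at most~$2m$ are computable in time
$2^{O(m)}$.

\emph{The lower bound.} Iterating~$O_k$ from~$\emptyset$ adds the keys row by
row, so its least fixpoint is the set~$R^*$ with rows $R^*_j=K_{k,j}$. Call the
truth values of $b_1,\dots,b_{3k}$ at a state its address. In any model, the
states with address in~$R^*$ form a prefixpoint of
$Z\mapsto\hearts_k(b_1,\dots,b_{3k},Z)$. The conjuncts $b_1,\dots,b_k$ say that
the address is in row~$J_k$. Hence if $\theta_k$ is satisfiable, then
$K_{k,J_k}\ne\emptyset$. Conversely, take $X=\Ad_k$ and $\gamma(x)=(v,X,\CN)$,
where~$v$ extends~$x$ and~$\CN$ contains all triples that the oracle permits
for~$v$. In this model, the above map is~$O_k$, so $\theta_k$ is satisfied if
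$K_{k,J_k}\ne\emptyset$. Therefore, $\theta_k$ is satisfiable iff $\mathsf M_k$
does not accept it within $2^{2^k}$ steps. Since $|\theta_k|=O(k\log k)$, the
lower bound follows.

\emph{The upper bound.} Run~$\mathcal A$ with~$O$ on an input of length~$m$
without~$\Box$. Call a query $O_k(R)$ a \emph{hit at level~$j$} if~$R$ is small,
$j<J_k$, and $R_j=K_{k,j}$. For $j\ge1$, the oracles $O$ and~$O^{<j}$ differ only
on hits at levels at least $j-1$. It follows that every hit at a level $j\ge m$
is preceded by a hit at a level at least $j-1$. Otherwise, the run with~$O^{<j}$
would make the same query, contrary to the choice of $K_{k,j}$.

At each point of the run, let the \emph{record} be the maximum of $m-1$ and the
levels of all hits so far. We have just seen that a query raises the record by at
most~$1$. The sets in a series decrease, so by~\eqref{eq:rigid}, whenever a query
is a hit at some level, then so is the first small query in its series. Thus each
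series raises the record at most once, and the record never exceeds $2m-1$. The
run therefore coincides with the run with $O^{<2m+1}$, whose relevant keys we can
compute in time $2^{O(m)}$.
\end{proof}

\begin{rem}
The gap in Theorem~\ref{thm:gap} cannot exceed one exponential. For
$\eta\ne\emptyset$, a one-step pair $(\phi,\eta)$ is satisfiable iff~$\phi$ is
satisfiable under the global assumption given by the disjunctive normal form
of~$\eta$, with variables read as atoms. (For `only if', use
Lemma~\ref{lem:onestep} and a constant transition map on~$\eta$.) By
Lemma~\ref{lem:alg}, if $\GSat(\Lambda)$ is in \ExpTime, then $\MSat(\Lambda)$ is
thus decidable in doubly exponential time, for every~$\Lambda$.
\end{rem}

\section{Conclusions}

The one-step hypothesis of~\cite{KPS} suffices for an \ExpTime bound in the joint
presence of fixpoints, nominals, the universal modality, non-monotone modalities,
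and non-iterative frame conditions. The hypothesis is not necessary. For logics
with boxes, the exact condition is that modal reasoning with global assumptions
is itself in \ExpTime, and without boxes this condition no longer suffices.

Our counterexamples are built by diagonalization, and we do not know natural
logics that exhibit the same behaviour. Our algorithm enumerates all seeds and
is not meant for practical use. In particular, the problem of designing a
practical global caching algorithm for nominals without tableau rules, posed
in~\cite{KPS}, remains open.

\end{document}
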